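\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath}

\def\A{\mathcal{A}} \def\B{\mathcal{B}} \def\C{\mathcal{C}}
\def\F{\mathcal{F}} \def\RR{\mathcal{R}} \def\V{\mathcal{V}}
\def\E{\mathbb{E}} \def\P{\mathbb{P}} \def\Z{\mathbb{Z}} \def\FF{\mathbb{F}}
\def\bx{\mathbf x} \def\ee{\mathrm e} \def\dd{\mathrm d}
\def\eps{\varepsilon} \def\Id{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist} \DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\osc}{osc} \DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\le}{\leqslant} \renewcommand{\ge}{\geqslant}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][]%
{\noindent{\bf Proof{}#1:}\par\nobreak}{\nopagebreak\hspace*{\fill} $\square$\vspace*{1.4ex}\par}

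\begin{document}
\title{Phylogenies from arbitrary neighbor-dependent substitution processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a phylogenetic tree is identifiable from the sequences at its
leaves when each edge carries its own unknown substitution process of finite
range. No solvability, reversibility, ergodicity or genericity is assumed. The
distribution of the ancestral sequences is identifiable up to reversible
cellular automata, and the tree can be estimated consistently from a single
alignment. For $n$ species and short branches, $O(\log n)$ sites suffice, which
is optimal, and a polynomial-time algorithm succeeds from $O(\log n)$
independent loci of this length. For long branches of bounded length,
$n^{\Omega(\log n)}$ sites can be necessary. Thus the polynomial bound known
for independent sites fails when neighbors interact.
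\end{abstract}

\section*{Introduction}

The main use of substitution models is to infer the evolutionary tree of $n$
species from their aligned sequences. When the sites evolve independently,
three results justify this practice. First, the distribution of the data
determines the tree, see Steel~\cite{steel}, and it determines the transition
matrices up to relabellings of the ancestral letters, see Chang~\cite{chang}.
Second, if the branch lengths are bounded above and below, a number of sites
polynomial in $n$ is enough to find the tree, see Erd\H os, Steel, Sz\'ekely
and Warnow~\cite{essw}. Third, if the branches are short, $O(\log n)$ sites are
enough, see Mossel~\cite{mos}, Daskalakis, Mossel and Roch~\cite{dmr}, and
Mihaescu, Hill and Rao~\cite{mhr}.

Actual sites are not independent, the best known example being the
hypermutability of CpG dinucleotides. Models whose rates depend on the
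neighboring letters have been fitted to data for more than twenty years, see
Arndt, Burge and Hwa~\cite{abh}, Lunter and Hein~\cite{lh}, and Siepel and
Haussler~\cite{sh}. The three results above do not apply to them. Their proofs
rely on the finite transition matrix of one site, whereas here no finite window
evolves autonomously. In particular, the letters that two species show in a
window are not independent given the letters of their ancestor in this window.

B\'erard, Gou\'er\'e and Piau~\cite{bgp} found a class of models, called
R/Y + YpR, in which suitably encoded windows do evolve autonomously. This class
has a statistical theory. Falconnet~\cite{fal} built consistent estimators of
divergence times in its simplest case, and B\'erard and Gu\'eguen~\cite{bg} and
Huet~\cite{huet} developed likelihood inference. B\'erard and Piau~\cite{bp}
proved the ergodicity of small perturbations of the class. Outside it, the
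authors of \cite{bgp} suspected that even the equilibrium cannot be computed,
and recent work on general models is mostly computational. Mathews and
Schmidler bound the cost of approximating the likelihood of two
sequences~\cite{ms1} and locate the posterior distribution of their divergence
time~\cite{ms2}. Li, Wiehe and Schmidler~\cite{lws} approximate posterior
probabilities of trees. We know of no general result showing that the data
determine the tree, or bounding the number of sites needed.

In this paper we examine the three classical results for arbitrary
neighbor-dependent models. The first and the third remain true, and the second
becomes false. We do not attempt to solve the models. The property which
replaces solvability is that, on a line of sites, every transition operator can
be inverted on functions that are nearly local.

\section{Description of the models}\label{s.mod}

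\subsection{Substitutions along a tree}

Let $\A$ be an alphabet with $q\ge2$ letters. Let $T$ be a rooted tree with
$n\ge4$ labelled leaves, in which each internal vertex has two children. The
root is at the top, and $u\wedge v$ denotes the lowest common ancestor of $u$
and $v$. The \emph{topology} of $T$ is the unrooted leaf-labelled tree obtained
by suppressing the root.

\begin{definition}[Models]\label{d.mod}
A model on $T$ consists of a distribution on $\A^\Z$ for the root sequence and,
for each edge $e$, of a length $t_e>0$ and of rates
$\varrho_e(x_{-1},x_0,x_1;y)\ge0$, defined for $y\ne x_0$. The rates of an edge
are not all zero, and their sum over $y$, called the total rate, is at most $1$
in every context.
\end{definition}
Along $e$, the sequence evolves during a time $t_e$ with generator
$$
L_e\varphi(\bx):=\sum_{i\in\Z}\sum_{y\ne x_i}
\varrho_e(x_{i-1},x_i,x_{i+1};y)\,\big(\varphi(\bx^{i,y})-\varphi(\bx)\big),
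$$
where $\bx^{i,y}$ is $\bx$ with $x_i$ replaced by $y$. Let $X_v$ be the sequence
at the vertex $v$, and let $\dist$ be the distance defined by the lengths. If
$u$ is above $v$, we write $P_{uv}\varphi(\bx):=\E(\varphi(X_v)\mid X_u=\bx)$.

We use the standard construction by clocks, see \cite{lig}. Each edge is a
segment of length $t_e$. Each site rings at the points of its own Poisson
process of rate $1$ on the tree, and each ring carries an independent uniform
mark in $[0,1]$. At a ring, the letter changes if the mark is less than the
total rate, and the mark then selects the new letter.

\subsection{Situation of these models}

The bound on the total rate only fixes the unit of time. The rates are unknown
and may be unrelated from one edge to another. By grouping consecutive sites
into single letters, definition~\ref{d.mod} covers every finite range of
dependence, as well as rates that are periodic along the sequence. It thus
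contains the R/Y + YpR models, the CpG models built on any matrix of simple
rates, and the models with pentanucleotide contexts used in \cite{lws}.
Insertions and deletions are not considered.

\subsection{Alignments}

An \emph{alignment} is the collection of the letters of the leaves at the sites
$1-m,\ldots,N+m$, where $m$ is a small margin. Bounds on $N$ require
quantitative hypotheses.

\begin{definition}[Bounded models]
Let $0<f\le\min(g,1)$ and $\kappa\ge1$. A model is $(f,g,\kappa)$-bounded if
every length belongs to $[f,g]$ and every total rate is at least $1/\kappa$.
\end{definition}

\begin{definition}[Rich sequences]
Let $0<\alpha<1$. A sequence is $(\alpha,m,N)$-rich if, for $0\le j\le m$, every
word of length $2j+1$ occurs centered at no fewer than $\alpha^{2j+1}N$ of the
sites $1,\ldots,N$. Let $\RR$ be the event that $X_v$ is $(\alpha,m,N)$-rich for
every internal vertex $v$.
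\end{definition}
Richness replaces the usual lower bound on the frequencies of ancestral
letters. We often use Hoeffding's inequality in the following form, see
\cite[theorem~2.1]{jan}. Assume that $Z_1,\ldots,Z_N$ take values in $[0,1]$,
and that every subfamily whose indices are at least $k$ apart is independent.
Then their average $\bar Z$ satisfies
\begin{equation}\label{e.hoef}
\P\big(\pm(\bar Z-\E\bar Z)\ge\eta\big)\le\exp(-2\eta^2N/k).
\end{equation}

\begin{remark}\label{r.rich}
For positive rates, richness is a condition on the root only. Assume that every
rate is at least $1/\kappa$ and that the root is a fixed $(\alpha_0,m,N)$-rich
sequence. Let $\alpha:=\min(\alpha_0,1/\kappa)/(2\ee)$. If $v$ is within
distance $1$ of the root, each site stays silent down to $v$ with probability at
least $1/\ee$. Otherwise, condition on the sequence at distance $1$ above $v$.
The marks can be arranged so that each site receives a prescribed letter,
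through zero or one ring, on an event of probability at least $1/(\ee\kappa)$
which involves its own clock only. In both cases (\ref{e.hoef}) applies, and
$\RR$ fails with probability at most
$n\,q^{2m+2}\exp(-\alpha^{4m+2}N/(2m+1))$.
\end{remark}

\section{Description of the results}\label{s.res}

Informally, we prove the following.
\begin{itemize}
\item The leaves determine the tree, whatever the rates and the lengths.
\item For short branches, the number of sites needed has the same order in $n$
as for independent sites.
\item For long branches, this number can exceed every power of $n$.
\end{itemize}
A \emph{reversible cellular automaton} is a homeomorphism of $\A^\Z$ which
commutes with the shift. Such a map and its inverse are given by local rules,
see \cite{hed}.

\begin{theorem}[Identifiability]\label{t.id}
Consider two models $X$ and $X'$, on trees $T$ and $T'$, whose root
distributions have full support. Assume that their leaf sequences have the same
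joint distribution.
\\
{\bf(1)} The trees $T$ and $T'$ have the same topology.
\\
{\bf(2)} If $T=T'$ as rooted trees, there exist reversible cellular automata
$\theta_v$, equal to the identity at the leaves, such that $(\theta_v(X'_v))_v$
and $(X_v)_v$ have the same distribution. Here $v$ runs over the vertices other
than the root.
\\
{\bf(3)} If furthermore all the lengths are less than $1/5$, every $\theta_v$ is
the identity, and $t_eL_e=t'_eL'_e$ for every edge $e$ not incident to the root.
\end{theorem}
The automata play the part of Chang's permutations of the letters, and they
cannot be dispensed with, see remark~\ref{r.ca}. The position of the root is
not identifiable in general, even for independent sites.

In the next two theorems, the estimators use the bounds
$(f,g,\kappa,\alpha)$ and nothing else about the model. The root distribution
is arbitrary. To \emph{fail} means not to return the topology of $T$.

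\begin{theorem}[Consistency]\label{t.cons}
For every $(q,f,g,\kappa,\alpha,n)$, there exist $m$, $C$ and an estimator based
on one alignment such that, for every $(f,g,\kappa)$-bounded model with $n$
leaves and every $N$,
$$
\P(\text{the estimator fails and $\RR$ holds})\le C\,\ee^{-N/C}.
$$
\end{theorem}

\begin{theorem}[Short branches]\label{t.short}
For every $(q,\kappa,\alpha)$, there exist $g>0$ and $C$ such that every $f\le g$
admits a margin $m\le C\log(1/f)$ with the following properties. Consider any
$(f,g,\kappa)$-bounded model, on a tree of any shape, and let
$$
N\ge f^{-C}\log n.
$$
{\bf(1)} For some estimator based on one alignment, the probability that it
fails and that $\RR$ holds is at most $1/n$.
\\
{\bf(2)} For some algorithm based on $\lceil Cf^{-1}\log n\rceil$ independent
alignments, the probability that it fails and that $\RR$ holds for each
alignment is at most $1/n$. For fixed $f$, its running time is polynomial in
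$n$ and $N$.
\end{theorem}
The order $\log n$ in part (1) is optimal, since there are $n^{\Omega(n)}$
topologies and only $q^{n(N+2m)}$ alignments. In the setting of
remark~\ref{r.rich}, one can erase $\RR$ from both theorems by increasing $C$.

\begin{theorem}[Long branches]\label{t.long}
Let $q=16$. There exist $g$ and $c>0$ such that, for every large power $n$ of
$2$, there are two $(1,g,1)$-bounded models on complete binary trees with $n$
leaves, with the following properties. Their topologies differ. Every $X_v$ is
i.i.d.\ and uniform. The distributions of the leaf letters on any $n^{c\log n}$
consecutive sites are at total variation distance at most $n^{-c\log n}$.
\end{theorem}
The $16$ letters are dinucleotides: the example is a nearest-neighbor nucleotide
model whose rates have period two along the sequence. With the same bounds and
independent sites, polynomially many sites suffice by \cite{essw}.

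Let us point out the limits of these results. The value of $g$ that we obtain in
theorem~\ref{t.short} is very small, and the estimator of part (1) is an
exhaustive search. In theorem~\ref{t.long}, some rates vanish and the rates vary
from edge to edge. We do not know whether the same phenomenon can occur with one
generator common to all the edges, nor whether $n^{O(\log n)}$ sites always
suffice.

\section{Description of the paper}

Part A proves theorem~\ref{t.id}. Section~\ref{s.inv} inverts the transition
operators, by an estimate which is the Markov analogue of Araki's theorem on
quantum spin chains~\cite{ara}. Section~\ref{s.quart} identifies the tree. Two
leaves form a clade when every function of one can be imitated by a function of
the other, as seen from the remaining leaves. A similar device is used with
proxy variables in causal inference~\cite{mgt}. Section~\ref{s.anc} identifies
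the ancestors from triples of leaves, as in \cite{chang}.

Part B proves theorems~\ref{t.cons} and \ref{t.short}. Section~\ref{s.test}
turns section~\ref{s.quart} into a test. Section~\ref{s.probe} estimates
ancestral sequences by recursive majorities, an idea taken from \cite{mos}. The
main point is that the passage from an ancestor to its estimate is itself
invertible, uniformly in the size of the subtree. We prove this by a polymer
expansion with operator weights. Section~\ref{s.forest} assembles the tree by
growing a forest, as in \cite{dmr,mhr}. It uses agreement forests~\cite{as}, and
comparisons of two candidate trees in the spirit of Roch and Sly~\cite{rs}.

Part C proves theorem~\ref{t.long}, and section~\ref{s.index} lists the
notations.

\section*{Part A Identifiability}

\section{Inversion of the dynamics}\label{s.inv}

\subsection{Definitions and notations}

Let $|\varphi|$ be the supremum norm of a function on $\A^\Z$. Let $\V_m$ be the
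space of the functions of the coordinates $-m,\ldots,m$. Such functions are
called local. Let $\Pi_m\varphi\in\V_m$ be obtained from $\varphi$ by setting
all the other coordinates to a fixed letter.

\begin{definition}
For $\lambda\ge1$, let
$$
\|\varphi\|_\lambda:=\inf\Big\{\sum_{m\ge0}\lambda^m|\varphi_m|\ ;\
\varphi=\sum_{m\ge0}\varphi_m,\ \varphi_m\in\V_m\Big\}.
$$
Let $\B_\lambda$ be the Banach space where this norm is finite, and let
$\B:=\bigcap_\lambda\B_\lambda$.
\end{definition}
These norms are submultiplicative, hence $\B$ is an algebra of continuous
functions. It is invariant by the shift. Local functions are dense in each
$\B_\lambda$, and $\Pi_m$ is a contraction of $\B_\lambda$. For
$1\le\mu\le\lambda$,
\begin{equation}\label{e.trunc}
|\varphi|\le\|\varphi\|_\mu\le\|\varphi\|_\lambda,\qquad
\|\varphi-\Pi_m\varphi\|_\mu\le2\,(\mu/\lambda)^m\,\|\varphi\|_\lambda.
\end{equation}

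\begin{definition}[Tame operators]
A Markov operator $K$ is $(\beta,M,\Lambda)$-tame if, for every
$1\le\lambda\le\Lambda$ and every $\varphi$ in $\B_{\beta\lambda}$, there is a
function $K^{-1}\varphi$ such that $K(K^{-1}\varphi)=\varphi$ and
$$
\|K^{\pm1}\varphi\|_\lambda\le M\,\|\varphi\|_{\beta\lambda}.
$$
\end{definition}

\begin{prop}[Inversion]\label{p.inv}
Let $P=P_{uv}$ and $t=\dist(u,v)$. Then $P$ is a bijection of $\B$ and
$$
\|P^{\pm1}\varphi\|_\lambda\le\exp\big(\lambda(\ee^{4t}-1)\big)\,
\|\varphi\|_{\lambda\ee^{4t}}.
$$
Hence, as soon as
\begin{equation}\label{e.bm}
\beta\ge\ee^{4t},\qquad M\ge\exp\big(\Lambda(\ee^{4t}-1)\big),
\end{equation}
$P$ is $(\beta,M,\Lambda)$-tame, and $|\varphi|\le M\|P\varphi\|_\beta$ for every
$\varphi$ in $\B_{\beta^2}$.
\end{prop}

\subsection{Proofs}

\begin{proof}[\ of proposition~\ref{p.inv}]
Consider one edge, with generator $L=\sum_iL_i$, where $L_i$ acts at site $i$.
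Let $\varphi$ belong to $\V_m$. Then $|L_i\varphi|\le2|\varphi|$, and
$L_i\varphi$ vanishes if $|i|>m$, belongs to $\V_m$ if $|i|<m$, and belongs to
$\V_{m+1}$ if $|i|=m$. Thus $L\varphi$ is the sum of an element of $\V_m$ bounded
by $4m|\varphi|$ and of an element of $\V_{m+1}$ bounded by $4|\varphi|$. By
induction,
$$
\|L^k\varphi\|_\lambda\le(G^kp_0)(m)\,|\varphi|,\qquad
Gp(m):=4m\,p(m)+4\,p(m+1),\qquad p_0(m):=\lambda^m.
$$
The function $p_t(m):=\exp(\lambda(\ee^{4t}-1))\,(\lambda\ee^{4t})^m$ is entire
in $t$ and solves $\partial_tp_t=Gp_t$, so its $k$th derivative at $0$ is
$G^kp_0(m)$. Therefore, for every $\varphi$ in $\B$ and $t\ge0$,
$$
\sum_{k\ge0}\frac{t^k}{k!}\,\|L^k\varphi\|_\lambda\le
\exp\big(\lambda(\ee^{4t}-1)\big)\,\|\varphi\|_{\lambda\ee^{4t}}.
$$
The exponential series $\ee^{sL}$, for real $s$, thus form a group of operators
on $\B$. For $s\ge0$ and local $\varphi$, the Taylor remainder of order $k$ of
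the Markov semigroup is at most $s^k|L^k\varphi|/k!$, which goes to zero. Hence
$\ee^{sL}$ is the Markov semigroup. This proves the bound for one edge, and the
constants telescope along a path. The last assertions follow by density.
\end{proof}

\section{Quartets}\label{s.quart}

\subsection{Residuals}

Fix four vertices $a$, $b$, $c$, $d$, none of which is above another, and let
$r$ be their lowest common ancestor. For each $u$ among them, let $Y_u$ be a
random sequence which is a function of $X_u$ and of the clocks below $u$, and
assume that this function commutes with the shift. In part A, the four vertices
are leaves and $Y_u=X_u$. For $w$ above $u$, let
$K_{wu}\varphi(\bx):=\E(\varphi(Y_u)\mid X_w=\bx)$.

\begin{definition}
Given $\varphi$ and $\psi$, the residuals are the linear forms
$$
R_u(\chi):=\E\big[(\varphi(Y_a)-\psi(Y_b))\,\chi(Y_u)\big],\qquad u\in\{c,d\}.
$$
\end{definition}
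If $v=a\wedge b$ is above neither $c$ nor $d$, and if
$K_{va}\varphi=K_{vb}\psi$, both residuals vanish by the Markov property. Our
next lemma deals with a wrong pairing. In its statement, $K^{-1}H$ stands for
any bounded preimage of $H$.

\begin{lemma}\label{l.res}
Assume that $v=a\wedge c$ is above neither $b$ nor $d$, and let $v'$ be the
parent of $v$. Let $F$ be the indicator function of a letter at site $0$, and let
$$
\sigma(F):=\E\,\var(F(X_v)\mid X_{v'}).
$$
Let $\varphi=K_{va}^{-1}F$ and $\chi=K_{vc}^{-1}F$, and let $\psi$ be any bounded
function. One of the following holds.
\\
{\bf(i)} The rooted shape is $((a,c),(b,d))$ and, with $w=b\wedge d$,
$$
\sigma(F)\le R_c(\chi)-R_d(K_{wd}^{-1}K_{wb}\psi).
$$
{\bf(ii)} The rooted shape is $(((a,c),d),b)$ and, with $w=v\wedge d$,
$$
\sigma(F)\le R_c(\chi)-R_d(K_{wd}^{-1}P_{wv}F).
$$
{\bf(iii)} The rooted shape is $(((a,c),b),d)$ and, with $w=v\wedge b$,
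$\Psi:=P_{wv}F-K_{wb}\psi$ and $\Theta:=P_{rw}\Psi$,
$$
\sigma(F)\le R_c(\chi)+|\Psi|,\qquad \E\,\Theta(X_r)^2=R_d(K_{rd}^{-1}\Theta).
$$
\end{lemma}

\subsection{Proofs}

\begin{proof}[\ of lemma~\ref{l.res}]
In case (i), let $G:=K_{wb}\psi$. The four sequences are independent given
$(X_v,X_w)$, hence the right hand side equals $\E(F(X_v)-G(X_w))^2$. Conditioning
on $(X_{v'},X_w)$ shows that this is at least $\sigma(F)$.

In the other cases, let $H:=P_{wv}F$ and note that
$\E F(X_v)^2-\E H(X_w)^2\ge\sigma(F)$. In case (ii),
$\chi(Y_c)-(K_{wd}^{-1}H)(Y_d)$ is centered given $(X_w,Y_b)$. The terms in
$\psi$ cancel, and the right hand side equals $\E F(X_v)^2-\E H(X_w)^2$. In case
(iii),
$$
R_c(\chi)=\E F(X_v)^2-\E[(H-\Psi)(X_w)\,H(X_w)]\ge\sigma(F)-|\Psi|.
$$
Finally, given $X_r$, the variable $\varphi(Y_a)-\psi(Y_b)$ has mean
$\Theta(X_r)$ and is independent of $Y_d$.
\end{proof}

\begin{proof}[\ of theorem~\ref{t.id}, part (1)]
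Every $X_v$ has full support, because a finite window stays silent with positive
probability. Given four leaves, say that $b$ \emph{imitates} $a$ if every
$\varphi$ in $\B$ admits some $\psi$ in $\B$ such that $R_c$ and $R_d$ vanish on
$\B$. Say that a pairing of the four leaves is \emph{accepted} if, in at least
one of its two pairs, each leaf imitates the other. This notion depends only on
the distribution of the leaves.

In the pairing induced by $T$, one of the pairs, say $\{a,b\}$, is such that
$v=a\wedge b$ is above neither $c$ nor $d$. The choice
$\psi=P_{vb}^{-1}P_{va}\varphi$ and the symmetric choice show that this pairing
is accepted.

Let now $\{a,b\}$ be a pair of another pairing. Name the other leaves so that
the true pairing is $ac|bd$. After exchanging $(a,c)$ with $(b,d)$ if necessary,
lemma~\ref{l.res} applies, and all the preimages exist in $\B$. Some context has
a positive rate on the edge above $v$, and $X_{v'}$ shows it around site $0$ with
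positive probability. Hence $\sigma(F)>0$ for some $F$. Assume that $b$ imitates
$a$. Cases (i) and (ii) give $\sigma(F)\le0$. In case (iii), $\Theta=0$ by full
support, hence $\Psi=0$ by proposition~\ref{p.inv}, and again $\sigma(F)\le0$.
Thus only the true pairing is accepted. A binary topology is determined by its
quartets, see \cite[chapter~6]{ss}.
\end{proof}

\section{Ancestors and rates}\label{s.anc}

\begin{proof}[\ of theorem~\ref{t.id}, part (2)]
Fix an internal vertex $v$ other than the root. For each leaf $a$ below $v$, the
operator $\Phi^a:=P'_{va}P_{va}^{-1}$ is a bijection of $\B$ which fixes the
constants and commutes with the shift. Choose leaves $a$ and $b$ with
$a\wedge b=v$, and a leaf $c$ not below $v$. For $F$ and $G$ in $\B$, the variable
$$
(P_{va}^{-1}F)(X_a)\,(P_{vb}^{-1}G)(X_b)-(P_{va}^{-1}(FG))(X_a)
$$
is centered given $(X_v,X_c)$, hence orthogonal to every $\chi(X_c)$. The same
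orthogonality holds for the leaves of $X'$, where it reads
$$
\E[\Theta(X'_v)\,\chi(X'_c)]=0,\qquad \Theta:=\Phi^aF\cdot\Phi^bG-\Phi^a(FG).
$$
Take $r=v\wedge c$ and $\chi=(P'_{rc})^{-1}P'_{rv}\Theta$. Then
$P'_{rv}\Theta=0$ by full support, hence $\Theta=0$. The choice $F=1$ yields
$\Phi^a=\Phi^b$. Thus $\Phi_v:=\Phi^a$ does not depend on $a$, and $\Phi_v$ is an
automorphism of the algebra $\B$.

The idempotents of $\B$ are the indicator functions of the clopen sets. By Stone
duality, there is a homeomorphism $\theta_v$ such that $\Phi_vF=F\circ\theta_v$
for local $F$, hence for every $F$ in $\B$ by density. It commutes with the shift
because $\Phi_v$ does. Let $\theta_v$ be the identity when $v$ is a leaf. For an
edge $(u,v)$ such that $u$ is not the root, the relation $P_{ua}=P_{uv}P_{va}$
gives
\begin{equation}\label{e.conj}
P'_{uv}(F\circ\theta_v)=(P_{uv}F)\circ\theta_u.
\end{equation}
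Hence $(\theta_v(X'_v))_v$ and $(X_v)_v$ have the same transition kernels.
Finally, let $u$ and $v$ be the children of the root, and let $a$ and $b$ be
leaves below $u$ and $v$ respectively. Computing the mean of
$(P_{ua}^{-1}F)(X_a)\,(P_{vb}^{-1}G)(X_b)$ in both models shows that
$(\theta_u(X'_u),\theta_v(X'_v))$ is distributed as $(X_u,X_v)$.
\end{proof}

\begin{proof}[\ of theorem~\ref{t.id}, part (3)]
Assume that $\theta_v$ is the identity. Apply (\ref{e.conj}) at $\bx$, with $F$
the indicator function of the letter $x_0$ at site $0$. The left hand side is at
least $\ee^{-1/5}>1/2$, and this forces $\theta_u(\bx)_0=x_0$. By induction from
the leaves, every $\theta_v$ is the identity, and the two models have the same
operator on each edge not incident to the root.

Fix such an edge. After slowing down one of the generators, we have
$\ee^{tL}=\ee^{tL'}$ with $t<1/5$ and total rates at most $1$. Let $D$ be the
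maximum of $(L-L')\varphi(\bx)$ over $\bx$ and over the $\varphi$ in $\V_0$ with
values in $[0,1]$, and let $(\varphi,\bx)$ achieve it. If $\osc_i\psi$ denotes
the largest variation of $\psi$ in the coordinate $i$, then
$|(L-L')\psi|\le D\sum_i\osc_i\psi$ for every $\psi$ in $\B$.

Write $\ee^{uL'}\varphi=\ee^{-u}\varphi+\psi_u$, where $\psi_u$ is the
contribution of the event that site $0$ rings. Going backwards in time, the
letter at site $0$ depends on an interval of sites, each end of which moves by
one step when it rings. The two displacements are Poisson with mean $u$, and they
vanish if site $0$ is silent. Hence $\sum_i\osc_i\psi_u\le1-\ee^{-u}+2u$. Next,
$(L-L')\varphi$ depends on three sites and is bounded by $D$, hence
$\ee^{sL}(L-L')\varphi(\bx)\ge D\,(2\ee^{-3s}-1)$. With $u=t-s$, Duhamel's formula
yields
$$
0=\int_0^t\ee^{sL}(L-L')\ee^{uL'}\varphi(\bx)\,\dd s
\ge D\int_0^t(2\ee^{-u-3s}-1-2u)\,\dd s\ge D\,t\,(1-5t).
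$$
Thus $D=0$, that is, $L=L'$.
\end{proof}

\section*{Part B Reconstruction}

In this whole part, the model is $(f,g,\kappa)$-bounded.

\section{A test for quartets}\label{s.test}

\subsection{The statistic}

We keep the notations of section~\ref{s.quart}. Fix $\beta\ge2$ and $M\ge1$, and
introduce
$$
\mu:=(\beta/\alpha)^2,\qquad\lambda:=\beta^2\mu,\qquad\Lambda:=\beta^2\lambda.
$$

\begin{definition}[Discrepancy]
Let
$$
\Delta(a,b;c,d):=\max_\varphi\,\min_\psi\,\max_\chi\,\max_{u\in\{c,d\}}|R_u(\chi)|,
$$
where $\varphi$, $\psi$ and $\chi$ belong to $\V_m$, $\|\varphi\|_\Lambda\le1$,
$\|\psi\|_\lambda\le M^2$ and $|\chi|\le1$. Let $\widehat\Delta$ be the same
quantity when the expectation in $R_u$ is replaced by the average over the
translations by $1,\ldots,N$.
\end{definition}
Thus $\widehat\Delta$ is a function of the observed frequencies of $4q^{4m+2}$
pairs of words. It is computed by finitely many linear programs, whose number
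and size do not depend on $N$.

\begin{definition}[Regular sequences]
The sequence $Y_u$ is regular from $w$ if $K_{wu}$ is $(\beta,M,\Lambda)$-tame and
if the following holds for every $i$, $m$ and $\ell$. The clocks below $w$ at the
sites within $m+\ell$ of $i$ determine an event of probability at most
$M(2m+1)2^{-\ell}$, outside of which these clocks and $X_w$ determine the letters
of $Y_u$ within $m$ of $i$.
\end{definition}

\begin{prop}[Test]\label{p.test}
There exist $C$, which depends only on $(q,g,\kappa,\alpha,\beta,M)$, a threshold
$\eps>0$ and a margin $m\le C\log(2/f)$, such that the following holds with
$p_N:=(2/f)^C\exp(-(f/2)^CN)$.
\\
{\bf(1)} Assume that $Y_a$ and $Y_b$ are regular from $v=a\wedge b$. Let $Y_c$ and
$Y_d$ be any sequences determined by the leaves not below $v$. Then
$\P(\widehat\Delta>2\eps)\le p_N$.
\\
{\bf(2)} Assume that $v=a\wedge c$ is above neither $b$ nor $d$. Assume that, for
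each $u$ in $\{a,b,c,d\}$, $Y_u$ is regular from every vertex between $r$ and $u$,
and that $t=\dist(r,u)$ satisfies (\ref{e.bm}). Then
$\P(\widehat\Delta\le2\eps,\ \RR)\le p_N$.
\end{prop}

\subsection{Proofs}

\begin{proof}[\ of proposition~\ref{p.test}]
We take $\eps=f^4/C'$, where the constant $C'\ge1$ is chosen at the end. Let $m$
be the least integer such that $2M^22^{-m}\le\eps$, and let
$\eta:=\eps/((1+M^2)q^{4m+2})$. An error of at most $\eta$ on each frequency
changes the discrepancy by at most $\eps$.

\emph{Concentration.} Condition on the root sequence and on the clocks that are
not below $v$ in case (1), not below $r$ in case (2). Each frequency is an
average of indicator functions $Z_i$. Let $\ell$ be the least integer such that
$2M(2m+1)2^{-\ell}\le\eta/2$, and let $E_i$ be the indicator function of the union
of the one or two exceptional events that concern $Z_i$. Then $Z_i$ lies between
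$Z_i(1-E_i)$ and $Z_i(1-E_i)+E_i$. The means of these two bounds differ by at most
$\eta/2$, and (\ref{e.hoef}) applies to both with $k=2(m+\ell)+1$. Hence, except
with probability $p_N$, all the frequencies are within $\eta$ of their conditional
means. It remains to prove that the discrepancy $\bar\Delta$ of these conditional
means is at most $\eps$ in case (1), and greater than $3\eps$ in case (2) when
$X_r$ is rich.

\emph{Case (1).} Given $\varphi$, let $\psi:=\Pi_mK_{vb}^{-1}K_{va}\varphi$. Then
$\|\psi\|_\lambda\le M^2$ and, by (\ref{e.trunc}),
$|K_{va}\varphi-K_{vb}\psi|\le2M^2\lambda^{-m}\le\eps$. The conditioning fixes
$X_v$, $Y_c$ and $Y_d$, hence $\bar\Delta\le\eps$.

\emph{Case (2).} Here $\bar\Delta$ is the discrepancy of the model started at $r$
from a uniform choice among $N$ translates of a rich sequence. We work in this
model, where each word on $[-j,j]$, for $j\le m$, has probability at least
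$\alpha^{2j+1}$ at $r$. Below, $C$ denotes constants independent of $\eps$, $m$
and $f$.

Given $X_{v'}$, the letter at site $0$ is kept with probability at least
$\ee^{-g}$ and changed with probability at least $f\ee^{-g}/\kappa$. The
conditional variances of the $q$ indicator functions thus add up to at least
$f\ee^{-g}/\kappa$. Choose $F$ such that $\sigma(F)\ge f\ee^{-g}/(\kappa q)$, and
let $\varphi:=K_{va}^{-1}F$, with $\|\varphi\|_\Lambda\le M$.

Assume that $\bar\Delta\le3\eps$. Applying this to $\Pi_m\varphi/M$ and using
(\ref{e.trunc}), we find $\psi$ such that $\|\psi\|_\lambda\le M^3$ and such that
the residuals of $(\varphi,\psi)$ satisfy
$$
|R_u(\chi)|\le C\eps\,\|\chi\|_2\qquad\text{for every $\chi$ in $\B_2$}.
$$
By tameness, and because $\mu\ge2\beta$, every function at which
lemma~\ref{l.res} evaluates a residual has norm at most $C$ in $\B_2$. Cases (i)
and (ii) give $\sigma(F)\le C\eps$. In case (iii), $\|\Theta\|_\mu\le C$ and
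$\E\,\Theta(X_r)^2\le C\eps$. For $j\le m$, the lower bound on the probabilities of
words yields $|\Pi_j\Theta|\le C\alpha^{-j}(\eps^{1/2}+\mu^{-j})$. Hence
$$
\|\Theta\|_\beta\le\beta^j|\Pi_j\Theta|+C(\beta/\mu)^j
\le C\mu^{j/2}(\eps^{1/2}+\mu^{-j}).
$$
The least $j$ such that $\mu^{-j}\le\eps^{1/2}$ is at most $m$, and it gives
$\|\Theta\|_\beta\le C\eps^{1/4}$. By proposition~\ref{p.inv},
$|\Psi|\le C\eps^{1/4}$. In every case $\sigma(F)\le C\eps^{1/4}$, which is false if
$C'$ is large enough.
\end{proof}

\begin{proof}[\ of theorem~\ref{t.cons}]
Take $Y_u=X_u$ at the leaves, $\beta=\max(2,\ee^{4ng})$ and
$M=\exp(\Lambda\beta)$. Every downward path has length $t\le ng$ and satisfies
(\ref{e.bm}). Along such a path, one end of an interval of dependence moves by
more than $\ell$ steps with probability at most
$t^{\ell+1}/(\ell+1)!\le\ee^{2t}2^{-\ell-1}$. Hence each leaf is regular from all
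its ancestors. Declare that $b$ imitates $a$ when
$\widehat\Delta(a,b;c,d)\le2\eps$, and accept pairings as in
section~\ref{s.quart}. By proposition~\ref{p.test} and a union bound, the
probability that $\RR$ holds and that the accepted pairings differ from the true
ones is at most $n^4p_N$.
\end{proof}

\section{Probes}\label{s.probe}

\subsection{Definitions and main property}

\begin{definition}[Probes]
A $\gamma$-probe with base $v$ is one of the following objects.
\begin{itemize}
\item A leaf $u$. Its link is the path from $v$ to $u$, and its value is $X_u$.
\item A triple of $\gamma$-probes, called its inputs. Its link is the union of the
paths from $v$ to their bases. Its value is the sitewise majority of their values,
the first input deciding when the three letters differ.
\end{itemize}
The subprobes are the probe itself, its inputs, their inputs, and so on. All the
paths above must have length at most $\gamma$, and the links of distinct subprobes
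must share no edge. The probe is downward if all these paths go down.
\end{definition}
Moving the base of a downward $\gamma$-probe upwards by at most $\gamma'$ yields a
downward $(\gamma+\gamma')$-probe with the same value.

A subprobe is \emph{faulty} at site $i$ if $i$ rings on its link, or if at least
two of its inputs are faulty at $i$. If it is not faulty, its value at $i$ is the
letter of its base. Being faulty at $i$ depends only on the positions of the rings
of $i$. For $\gamma\le1/36$, we have $3\gamma+3(6\gamma)^2\le6\gamma$, hence by
induction
\begin{equation}\label{e.fault}
\P(\text{a $\gamma$-probe is faulty at }i)\le6\gamma.
\end{equation}

\begin{prop}[Inversion of probes]\label{p.probe}
For every $\Lambda$, there exists $\gamma_0>0$ such that the value of every
downward $\gamma_0$-probe is regular from its base, with $\beta=4$ and $M=10$.
\end{prop}

\subsection{Cut dynamics}

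Fix a downward $\gamma$-probe with $\gamma\le1/250$, and let $K$ be the Markov
operator from its base to its value. To \emph{cut} the bond between two
consecutive sites means that each of them sees a fixed letter in place of the
other, on every edge of the tree. For a finite interval $I$ and a set $S$ of bonds
inside $I$, let $K_{I,S}$ be the analogue of $K$ on $\A^I$ when the bonds of $S$
and the two bonds leaving $I$ are cut. This is the tensor product of the operators
$K_{I',\emptyset}$ over the pieces $I'$ of $I$.

\begin{definition}
Given a complex number $z_b$ for each bond $b$ inside $I$, let
$$
K_I(z):=\sum_SK_{I,S}\prod_{b\in S}(1-z_b)\prod_{b\notin S}z_b,\qquad
W_I:=\sum_S(-1)^{|S|}K_{I,S}.
$$
\end{definition}
The operator $K_I(z)$ fixes the constants, equals $K_{I,\emptyset}$ at
$z=(1,\ldots,1)$, and splits as a tensor product across $b$ when $z_b=0$. Let
$z^{I'}$ be the product of the $z_b$ over the bonds inside $I'$. Expanding in $z$
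gives
\begin{equation}\label{e.poly}
K_I(z)=\sum\ \bigotimes_j z^{I_j}\,W_{I_j},
\end{equation}
where the sum runs over the partitions $(I_j)_j$ of $I$ into intervals. Operator
norms refer to the supremum norm. Let $\delta:=36\,(100\gamma)^{1/4}$ and
$\zeta:=1/(10\delta)$.

\begin{lemma}\label{l.cum}
For every site $i$, $\|W_{\{i\}}-\Id\|\le1/4$. If $|I|\ge2$, then
$\|W_I\|\le\delta^{|I|-1}$.
\end{lemma}

\begin{lemma}\label{l.disc}
If $|z_b|\le\zeta$ for every $b$, then $K_I(z)$ is invertible and
$\|K_I(z)^{\pm1}\|\le2^{|I|}$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[\ of lemma~\ref{l.cum}]
By (\ref{e.fault}), $\|W_{\{i\}}-\Id\|\le12\gamma$. We turn to the second bound.

Call a subprobe \emph{active} at $i$ if it is faulty at $i$ and so are all the
subprobes that contain it. Consider a subprobe at level $k$, the whole probe being
at level $0$. If it is active, each of the $k$ subprobes that strictly contain it
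has a ring on its link, or a fault in one of its two other inputs. These events
involve disjoint sets of edges. Hence it is active with probability at most
$6\gamma\,(15\gamma)^k$.

Let $A_i$ be the union of the links of the subprobes active at $i$. With each of
its points, $A_i$ contains the path from the base to this point. An input of an
active subprobe is either active or not faulty. Hence, given the rings, the value
of the probe at $i$ is determined by the letters of site $i$ at the base and along
$A_i$.

Call $[i,j]$ a \emph{right chain} if the sites $i,i+1,\ldots,j$ ring at points of
$A_i$, each point being above the previous one. This event depends only on the
clocks of $[i,j]$. Let $\ell=j-i+1$. The first point lies on one of the three paths
of an active link, at some level $k$, and the other points lie above it, on a path
of length at most $(k+1)\gamma$. Since $(k+1)^{\ell-1}/(\ell-1)!\le\ee^{k+1}$,
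\begin{equation}\label{e.chain}
\P([i,j]\text{ is a right chain})\le
\sum_{k\ge0}3^{k+1}\,6\gamma\,(15\gamma)^k\,\frac{((k+1)\gamma)^{\ell-1}}{(\ell-1)!}
\le(100\gamma)^\ell.
\end{equation}
Left chains are defined symmetrically. To compute the value at $i$, one consults
the rings of $i$ in $A_i$ and, recursively, the rings above a consulted ring at the
same site or at an adjacent site. If a ring of site $j$ is consulted, the interval
from $i$ to $j$ is a chain. Therefore, if neither end of a bond is covered by a
chain in $I$, cutting this bond does not change the value on $I$, whatever the
initial letters and the other cuts.

Each $K_{I,S}$ is the expectation of the composition with a random map of $\A^I$.
If such a bond exists, these compositions cancel in pairs in $W_I$. Otherwise at
least $(|I|-1)/4$ sites are covered by right chains, or as many by left chains. An
initial segment of a right chain is a right chain. Starting from the rightmost
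covered site, one sees that the set covered by right chains is a disjoint union of
right chains. Disjoint intervals are chains independently, and $I$ has at most
$3^{|I|}$ families of disjoint intervals. Hence
$$
\|W_I\|\le2^{|I|-1}\cdot2\cdot3^{|I|}\,(100\gamma)^{(|I|-1)/4}\le\delta^{|I|-1}.
$$
\end{proof}

\begin{proof}[\ of lemma~\ref{l.disc}]
Say that $I$ starts at $1$. Let $Z_k:=K_{[1,k]}(z)$, acting as the identity on the
other coordinates, and let $Z_0:=\Id$. We show by induction that
$Q_k:=Z_{k-1}^{-1}Z_k$ is well defined and that $\|Q_k-\Id\|\le1/2$, whence
$\|Q_k^{\pm1}\|\le2$. Isolating the last interval in (\ref{e.poly}) gives
$$
Q_k=W_{\{k\}}+\sum_{j=2}^kQ_{k-1}^{-1}\cdots Q_{k-j+1}^{-1}\;
z^{[k-j+1,k]}\,W_{[k-j+1,k]}.
$$
By lemma~\ref{l.cum}, $\|Q_k-\Id\|\le\frac14+\sum_{j\ge2}(2\zeta\delta)^{j-1}=\frac12$.
Finally, $Z_k=Q_1\cdots Q_k$.
\end{proof}

\begin{proof}[\ of proposition~\ref{p.probe}]
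Choose $\gamma=\gamma_0$ so small that $\zeta\ge8\Lambda$. The exceptional event in
the definition of regularity is that some chain leads from a site within $m$ of
$i$ to one of the sites $i\pm(m+\ell)$. By (\ref{e.chain}), its probability is at
most $(2m+1)2^{-\ell}$. This also shows that $K_\ell:=K_{[-\ell,\ell],\emptyset}$
satisfies $K_\ell\varphi\to K\varphi$ uniformly, for every local $\varphi$.

Let $\varphi$ belong to $\V_m$ and let $\ell>m$. On the polydisc of radius $\zeta$,
the function
$$
z\mapsto K_{[-\ell,\ell]}(z)^{\pm1}\varphi-K_{[-\ell,\ell-1]}(z)^{\pm1}\varphi
$$
is holomorphic and bounded by $4^{\ell+1}|\varphi|$. It vanishes when $z_b=0$ for
one of the $\ell-m$ bonds between $m$ and $\ell$. Indeed, both operators then split
across $b$, with the same left factor and with right factors which fix the
constants. By Schwarz's lemma in each of these variables, its value at
$(1,\ldots,1)$ is at most $4^{\ell+1}\zeta^{m-\ell}|\varphi|$. Arguing likewise at
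the left end, we get
$$
|K_\ell^{\pm1}\varphi-K_{\ell-1}^{\pm1}\varphi|\le8\cdot4^\ell\zeta^{m-\ell}|\varphi|,
\qquad|K_m^{\pm1}\varphi|\le2\cdot4^m|\varphi|.
$$
Hence $\psi_\ell:=K_\ell^{-1}\varphi$ converges uniformly to a limit $\psi$, which we
call $K^{-1}\varphi$. For $1\le\lambda\le\Lambda$, summing the series yields
$$
\|K^{\pm1}\varphi\|_\lambda\le10\,(4\lambda)^m|\varphi|.
$$
Since $K_\ell$ is Markov, $|\varphi-K_\ell\psi_j|\le|\psi_\ell-\psi_j|$ for
$j\le\ell$. Letting $\ell$ and then $j$ go to infinity shows that $K\psi=\varphi$.
Everything extends to $\B_{4\lambda}$ by linearity and density.
\end{proof}

\section{Forests}\label{s.forest}

\subsection{Definitions and notations}

In this section the root of $T$ is suppressed. The internal vertices have degree
$3$, and the lengths of the edges belong to $[f,2g]$.

The \emph{span} of a set $A$ of leaves is the smallest subtree containing $A$.
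Suppressing its vertices of degree $2$ yields a tree $T|A$. We call its vertices
\emph{nodes} and its edges \emph{arcs}, so that arcs are paths of $T$. This tree is
\emph{$\gamma$-short} if its arcs have length at most $\gamma$. Deleting an arc
leaves two \emph{branches}, each rooted at an end of the arc. The \emph{halves} of a
branch are its two subbranches at the children of its root, and a single leaf is
its own half.

\begin{definition}[Forests and bridges]
A forest is a partition of the leaves into blocks whose spans are vertex-disjoint.
The degree of a block is the number of edges that leave its span. A bridge is the
path joining the spans of two blocks, provided that it meets no third span. It is
small if it has at most three edges.
\end{definition}
Merging blocks along $j$ vertex-disjoint bridges yields a forest with $j$ fewer
blocks. Its arcs are bridges or parts of former arcs.

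We use the constants
$$
J:=40000,\qquad\gamma:=\max(32\kappa,\,2J+2)\,g,
$$
$$
\rho_1:=24\kappa\gamma,\qquad
\rho_2:=4\kappa(\rho_1+2g)+\gamma,\qquad\Gamma:=2\rho_2.
$$
All but $J$ are multiples of $g$ by factors that depend only on $\kappa$. We take
$\beta=4$ and $M=10$ in section~\ref{s.test}, and this fixes $\Lambda$. We then fix
$g$ so small that $5\Gamma\le\min(\gamma_0,1/250)$, that $t=3\Gamma$ satisfies
(\ref{e.bm}), and that $507\,\Gamma^2\le g/4$.

\subsection{Queries}

To each branch we attach a probe based at its root. If the branch has at most two
leaves, the probe is one of them. Otherwise, its inputs are the probes of one half
and of the two halves of the other half. The choices follow a fixed rule based on
the labels. Thus the value depends only on the data and on the labelled shape of
the branch. If the arcs have length at most $\Gamma$, this is a $2\Gamma$-probe.

The \emph{estimate} of a leaf is its sequence. The estimate of an internal node is
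the majority of the probes of the three branches rooted at its neighbors.

A \emph{distance query} concerns two nodes $u$ and $v$ of $\Gamma$-short trees. It
returns the proportion $h(u,v)$ of the sites $1,\ldots,N$ where their estimates
differ. The answer is correct if
$$
\min(\dist(u,v),1)/(4\kappa)-g\le h(u,v)\le\dist(u,v)+g.
$$
A \emph{quartet query} concerns four branches of one tree $T|U$, with disjoint sets
of leaves, with arcs of length at most $\Gamma$, and whose roots are within $\Gamma$
of each other. A pairing is accepted if one of its pairs is such that
$\widehat\Delta\le2\eps$ for both orders of this pair and for every choice of one
half in each branch, the sequences being the values of the probes of these halves.
The answer is correct if the true pairing is the only accepted one.

\begin{lemma}\label{l.query}
For each fixed query, the probability that $\RR$ holds and that the answer is not
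correct is at most $f^{-C}\exp(-f^CN)$, where $C$ depends only on
$(q,\kappa,\alpha)$.
\end{lemma}

\begin{lemma}[One round]\label{l.round}
Assume that one is given a forest whose trees $T|A$ are $\gamma$-short, together
with their topologies. A polynomial-time procedure asks three successive batches of
queries and, if the answers are correct, returns the following:
\begin{itemize}
\item a list of bridges of length at most $\gamma$, which contains all the small
bridges;
\item which bridges of the list meet each other;
\item for any disjoint bridges of the list, the topologies of the merged blocks.
\end{itemize}
Each query is specified by at most four blocks and four nodes or oriented arcs.
\end{lemma}

\begin{lemma}\label{l.count}
In a forest with $k\ge2$ blocks, the degrees add up to less than $2k$, and there are
at least $k/6$ small bridges. Each vertex lies on at most $36$ small bridges. Hence
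there are at least $k/864$ disjoint small bridges.
\end{lemma}

A \emph{common forest} of two topologies is a partition which is a forest of both,
and on whose blocks they agree.

\begin{lemma}\label{l.refine}
Every common forest with $k\ge2$ blocks can be refined into a common forest with at
most $k+k/2000$ blocks, each of degree at most $J$ in both topologies.
\end{lemma}

\subsection{Proofs}

\begin{proof}[\ of lemma~\ref{l.query}]
\emph{Distances.} The estimate of a node can be wrong at $i$ only if, in two of the
three directions, $i$ rings on the arc or the probe is faulty. This has probability
at most $3(13\Gamma)^2\le g/4$, independently over the sites. Next, $X_u$ and $X_v$
can differ at $i$ only if $i$ rings between them, which has probability at most
$\dist(u,v)$.

For the lower bound, say that $u$ is the farther from $u\wedge v$, and consider the
stretch of length $s:=\min(\dist(u,v),1)/2$ just above $u$. Condition on the root
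sequence and on the clocks outside this stretch. This fixes $X_v$ and the sequence at
the top of the stretch. If these differ at $i$, a silent clock ensures that $X_u$ and
$X_v$ differ at $i$. If they agree, a single ring with a mark less than $1/\kappa$
does. These events are independent and have probability at least
$s\ee^{-s}/\kappa\ge s/(2\kappa)$. One concludes by (\ref{e.hoef}).

\emph{Quartets.} A branch lies in a \emph{side} of $T$, namely the component of its
root after removing the adjacent edge of the deleted arc. The leaves of $U$ in this
side are those of the branch. Two sides are disjoint, or nested, or cover $T$. Hence
our four sides are disjoint, and every choice of halves induces the same true
pairing.

One of the two true pairs has both its sides below a vertex $v$ which is above
neither of the other two sides. The probes of the halves in this pair are downward,
and they are $5\Gamma$-probes with base $v$. By proposition~\ref{p.probe} and part (1)
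of proposition~\ref{p.test}, the true pairing is accepted, except with probability
$32\,p_N$.

The two halves of a branch with several leaves have disjoint sides. One of these
sides avoids the original root of $T$, hence the corresponding probe is downward.
Choose such a half in each branch. Their roots are within $3\Gamma$ of each other,
hence within $3\Gamma$ of their lowest common ancestor. For each of the four wrong
pairs, part (2) of proposition~\ref{p.test} applies to these halves and to one of the
two orders. Hence the probability that $\RR$ holds and that a wrong pairing is
accepted is at most $4\,p_N$.
\end{proof}

\begin{proof}[\ of lemma~\ref{l.round}]
\emph{First batch.} Ask for $h$ at every pair of nodes. For a node $o$, let $\C(o)$ be
the set of the blocks $A$ with a node $o_A$ such that $h(o,o_A)\le5\gamma$, and let
$U(o)$ be their union. Then $\dist(o,o_A)\le\rho_1$, and $\C(o)$ contains every block
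whose span comes within $3\gamma$ of $o$.

For $A$ in $\C(o)$, walk in $T|A$ away from $o_A$ along every path. Stop at the first
node $u\ne o_A$ which is a leaf or is such that $h(o,u)>\rho_1+g$. Looking at the
preceding node shows that $\dist(o,u)\le\rho_2$. The branches beyond these nodes $u$,
together with $o_A$ if it is a leaf, partition $A$.

We claim that they are branches of $T|U(o)$. This is clear for leaves. Otherwise
$\dist(o,u)>\rho_1$. Let $B\ne A$ belong to $\C(o)$. Balls in a tree are convex, hence
the path from $o_A$ to $o_B$ avoids $u$, and $o_B$ is outside the side of the branch.
The span of $B$ is connected and avoids $u$, so it lies entirely outside this side.
This proves the claim.

\emph{Second batch.} For each $o$, ask all the quartet queries on these branches. The
answers give the tree in which each branch is reduced to one leaf. Since the shapes of
the branches are known, they give $T|U(o)$.

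\emph{Third batch.} Consider each pair $A\ne B$ such that $B$ belongs to $\C(o)$ for a
node $o$ of $A$. The tree $T|(A\cup B)$ is now known and is $\Gamma$-short. The path
joining the two spans is one of its arcs. Ask for $h$ at the two ends of this arc, and
call the pair close if $h\le7g$. A small bridge has length at most $6g$, so it joins a
close pair. The path of a close pair has length at most $32\kappa g\le\gamma$.

Given a close pair $\{A,B\}$, let $o$ be an end of the arc of $T|A$ on which its path
starts, or the only leaf of $A$. Then $\C(o)$ contains every block whose span meets
this path. It also contains both blocks of every close pair whose path meets this one
or starts on the same arc. Thus $T|U(o)$ shows whether the path is a bridge, which
paths of close pairs it meets, and in which order disjoint paths start along the arc.
We list the close pairs whose path is a bridge. The arcs where the bridges start, and
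their orders along these arcs, determine the merged topologies.
\end{proof}

\begin{proof}[\ of lemma~\ref{l.count}]
Contract each span to a marked vertex. The $j$ unmarked vertices have degree $3$,
hence the degrees of the marked vertices add up to $2k-2-j$. This is at least $k$, so
there are $k+j-1\le2k-3$ edges.

Call a marked vertex isolated if no other lies within three edges of it. To each
isolated vertex, attach the three edges at one of its neighbors. These triples are
disjoint, hence at least $k/3$ marked vertices are not isolated. The path from such a
vertex to a nearest marked vertex is a small bridge, and we get at least $k/6$ of them.

In $T$, a vertex lies on at most $3$, $9$ and $24$ paths with one, two and three edges
respectively. A small bridge thus meets at most $144$ small bridges, and a greedy
choice concludes the proof.
\end{proof}

\begin{proof}[\ of lemma~\ref{l.refine}]
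Let the weight $w$ of a block be the sum of its two degrees. The total weight is less
than $4k$. If $w>J$, charge each edge leaving one of the two spans to the arc of the
common tree from which it leaves.

Some arc separates two branches of charge at most $2w/3$ each. Otherwise, orient each
arc towards its heavy branch, and consider a sink. It is not a leaf, since a leaf has
charge $0$. It is not an internal node, since the charges of the three branches rooted
at such a node add up to $2w$.

Split the block at such an arc. We still have a common forest, and the new weights are
$w_1+2$ and $w_2+2$, with $w_1+w_2\le w$ and $w_1,w_2\le2w/3$. The sum of the
quantities $(w-J/4)^+$ over the blocks decreases by at least $J/4-4$, $J/3-2$ or
$3J/4$, according to whether two, one or none of the new weights exceed $J/4$. Hence
the splitting stops after at most $4k/(J/4-4)\le k/2000$ steps.
\end{proof}

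\begin{proof}[\ of theorem~\ref{t.short}, part (1)]
A block of degree at most $J$ in $T$ is the set of leaves of a component of $T$
deprived of at most $J$ edges. There are $n^{O(J)}$ such sets, and their arcs have
length at most $2(J+1)g\le\gamma$. By lemma~\ref{l.query}, if $C$ is large and up to an
event of probability at most $1/n$, either $\RR$ fails or all the $n^{O(J)}$ queries
specified by such blocks have correct answers. We assume the latter.

For each unordered pair of distinct topologies $T_1$ and $T_2$, fix a common forest
with the least possible number $k\ge2$ of blocks, and fix a refinement $\F$ as in
lemma~\ref{l.refine}. Fix also a largest family of disjoint small bridges of $\F$ in
$T_1$. By lemma~\ref{l.count}, merging along them yields a forest $\F_1$ of $T_1$ with
fewer than $k$ blocks. These choices do not involve the data.

Run the procedure of lemma~\ref{l.round} on $\F$. Say that $T_1$ \emph{beats} $T_2$ if
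the procedure lists the pairs of blocks joined by these bridges, declares their bridges
disjoint, and returns the topologies that $T_1$ induces on the blocks of $\F_1$.

If one of the two topologies is $T$, the procedure is correct. Hence $T$ beats every
other topology. If $T_1$ were to beat $T$, then $\F_1$ would be a common forest of $T_1$
and $T$ with fewer than $k$ blocks, which is impossible. Thus $T$ is the only topology
that beats all the others, and this property defines the estimator.
\end{proof}

\begin{proof}[\ of theorem~\ref{t.short}, part (2)]
Start from the forest of singletons. In each round, run the procedure of
lemma~\ref{l.round}, using a new alignment for each batch, and merge along a maximal
family of disjoint bridges of the list. As long as the answers are correct, the trees of
the blocks are right and $\gamma$-short.

Each chosen bridge has at most $2\gamma/f$ vertices, and each small bridge meets a
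chosen one. By lemma~\ref{l.count}, a round with $k\ge2$ blocks chooses at least
$kf/(432\gamma)$ bridges. Hence one block remains after $O(f^{-1}\log n)$ rounds. The
queries of a batch are independent of the alignment that answers them. Therefore
lemma~\ref{l.query} and a union bound control the probability of a first incorrect
answer.
\end{proof}

\section*{Part C Obstruction}

\section{Long branches}\label{s.long}

\subsection{The model}

Identify the nucleotides with the field $\FF_4$. For $u\ne0$, the translation by $u$ is
the square of a cycle of length $4$. Let $S_u$ be the matrix of such a cycle, let
$S_0:=\Id$, and let $\mathbb U$ be the matrix with all entries $1/4$. For $\tau\ge2\pi$,
$$
\mathbb Q_u:=\tau\,(\mathbb U-\Id)+\frac\pi2\,(S_u-S_u^{-1})
$$
is a matrix of substitution rates, with total rate $3\tau/4$. Its two terms commute, and
$\exp(\frac\pi2(\omega-\omega^{-1}))=\omega^2$ when $\omega^4=1$. Hence
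$$
\exp(\mathbb Q_u)=\ee^{-\tau}S_u^2+(1-\ee^{-\tau})\,\mathbb U.
$$
In words, after one unit of time the letter is translated by $u$ with probability
$\ee^{-\tau}$, and is replaced by a uniform letter otherwise.

Let $T$ be a complete binary tree of depth $h$, so that $n=2^h$, and let the root
sequence be i.i.d.\ and uniform. Fix $a_1,\ldots,a_h$ in $\FF_4$. On the edges ending at
depth $s$, each site $i$ with the parity of $s$ evolves during one unit of time according
to $\mathbb Q_u$, with $u=x_{i-1}+a_sx_{i+1}$. The other sites are frozen.

After grouping the sites in pairs and rescaling time, this is a $(1,g,1)$-bounded model
with $q=16$ and $g=3\tau/4$. The matrices are doubly stochastic, hence every $X_v$ is
i.i.d.\ and uniform.

\begin{remark}\label{r.ca}
Let the three edges at an internal vertex $v$ act on the even sites, with the same rule
for $u$. Keep the second term of $\mathbb Q_u$ either on the upper edge only, or on the
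two lower edges only. The leaves have the same distribution in both cases. The automaton
$\theta_v$ of theorem~\ref{t.id} adds $u$ at each even site, and it is not a permutation
of the letters.
\end{remark}

\subsection{Spreading}

The weight $\wt(y)$ of a Laurent polynomial $y$ over $\FF_4$ is its number of nonzero
coefficients. The following lemma says that every linear trace of an ancestor has to
spread over many sites, where it is exposed to the noise. The final count in its proof is
the classical one for Wozencraft's codes, see \cite{mas}.

\begin{lemma}\label{l.spread}
There exists $c_1>0$ such that, for every large $h$, some choice of $(a_s)_s$ has the
following property. Let $y_3,\ldots,y_h$ be Laurent polynomials in $z$, not all zero.
Assume that the exponents of $y_s$ have the parity of $s$, and that
\begin{equation}\label{e.rec}
y_{s-1}+y_{s+1}=(z^{-1}+a_sz)\,y_s,\qquad4\le s\le h-1.
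\end{equation}
Then $\sum_s\wt(y_s)\ge c_1h^2$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[\ of lemma~\ref{l.spread}]
Let $s_0:=\lfloor h/2\rfloor$, $k:=\lfloor h/5\rfloor$ and $w:=z^2$. Let $\ord$ denote the
lowest exponent, with $\ord0=\infty$. Two consecutive polynomials cannot both vanish,
hence $\ord y_{s_0}\ne\ord y_{s_0-1}$ by parity. We assume that
$\ord y_{s_0}<\ord y_{s_0-1}$. The other case is the same with $s$ decreasing from
$s_0-1$, since (\ref{e.rec}) is symmetric.

Let $r_s:=y_{s-1}/(zy_s)$. Then $r_{s_0}$ is a power series in $w$, and (\ref{e.rec})
reads
$$
r_{s+1}=\frac1{1+w\,(a_s+r_s)}.
$$
Hence, for $s>s_0$, $y_s\ne0$ and $r_s$ is a power series in $w$ with constant term $1$.
For such $s$, the relation above is a bijection between $r_{s+1}$ modulo $w^{j+2}$ and the
pair formed by $a_s$ and by $r_s$ modulo $w^{j+1}$. By induction, for $s>s_0+k$, the
residue of $r_s$ modulo $w^{k+1}$ is a function of $(a_{s-k},\ldots,a_{s-1})$ which does not
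depend on the solution $y$. This function is a bijection onto the $4^k$ residues with
constant term $1$.

Choose the $a_s$ independently and uniformly. Call $s$ bad if $r_sp=p'$ modulo $w^{k+1}$,
for some residues $p$ and $p'$ such that $p$ is invertible and $\wt(p)+\wt(p')\le c_2k$. If
$c_2>0$ is small and $k$ is large, there are at most $2^k$ such pairs, and each has
probability at most $4^{-k}$. Since $2h\,2^{-k}<1$, some choice of $(a_s)_s$ has no bad
index, in either direction.

For this choice and $s>s_0+k$, write $y_s=z^jp(w)$ with $p(0)\ne0$. Then
$y_{s-1}=z^{j+1}r_sp$, hence $\wt(y_s)+\wt(y_{s-1})>c_2k$. There are at least $h/4$ such
indices $s$, and the lemma follows.
\end{proof}

\begin{proof}[\ of theorem~\ref{t.long}]
Choose $(a_s)_s$ as in lemma~\ref{l.spread}. The second model is obtained by exchanging two
subtrees rooted at depth $2$ which are not siblings, and this changes the topology. In both
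models, the leaves are produced from the four sequences at depth $2$ by the same kernel. It
is enough to show that the data hardly depend on these four sequences. Say that the
observed nucleotides are at the sites $1,\ldots,N$.

A \emph{point} is a pair $(v,i)$ such that $v$ has depth $s\ge3$ and $i$ has the parity of
$s$. If $v'$ and $v''$ are the parent and the grandparent of $v$,
$$
X_v(i)=X_{v''}(i)+X_{v'}(i-1)+a_sX_{v'}(i+1)+\xi_v(i),
$$
where $X_{v''}(i)=X_{v'}(i)$. Independently, each point is \emph{open} with probability
$\ee^{-\tau}$, and then $\xi_v(i)=0$. Otherwise $\xi_v(i)$ is uniform.

Fix the set of open points, and consider the subtree below a vertex $o$ of depth $2$. Given
$X_o$, its data are uniform on an affine space, whose direction does not depend on $X_o$. If
this space depends on $X_o$, some linear form of the data can be written as
$$
\sum_{(v,i)}y_v(i)\,\xi_v(i)+(\text{a nonzero linear form of }X_o),
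$$
where $y$ is supported by open points. Its sites lie in $[1-h,N+h]$. A variable at depth
$3\le s\le h-2$ acts on the data only through the children and the grandchildren of its
vertex. Hence
\begin{equation}\label{e.dual}
y_v(i)=\sum_{u\text{ child of }v}\big(y_u(i+1)+a_{s+1}\,y_u(i-1)\big)
+\sum_{u\text{ grandchild of }v}y_u(i).
\end{equation}
Let $y_s$ be the sum of the monomials $y_v(i)z^i$ over the points of depth $s$. Summing
(\ref{e.dual}) gives (\ref{e.rec}). The odd and even coefficients of the form in $X_o$ are
those of $y_3$ and of $(z^{-1}+a_3z)y_3+y_4$. Hence the $y_s$ are not all zero.

Join two points when their vertices are within four edges and their sites are within
distance $2$. The degrees of this graph are bounded by an absolute constant $D$. The points
in any one equation (\ref{e.dual}) are pairwise adjacent. Hence the restriction of $y$ to
each connected component of its support solves (\ref{e.dual}). For one of these components,
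the polynomials are not all zero. By lemma~\ref{l.spread}, this component contains at least
$c_1h^2$ points, all open.

A point belongs to at most $(\ee D)^j$ connected sets of size $j$. Take
$\tau:=\max(2\pi,\,2+\log D)$. The probability that one of the four subtrees contains such
an open connected set is then at most
$$
2n\,(N+2h)\,\exp(-c_1h^2).
$$
Outside this event, the conditional distribution of the data given the open points is the
same in both models. The displayed quantity thus bounds the total variation distance. Since
$h=\log_2n$, the theorem follows for $c$ small enough.
\end{proof}

\section{Index of notations}\label{s.index}

\paragraph{Models}
\begin{description}
\item $t_e$, $\varrho_e$, $L_e$ : length, rates and generator of the edge $e$
\item $X_v$, $P_{uv}$ : sequence at $v$, transition operator from $u$ to $v$
\item $f$, $g$, $\kappa$ : bounds on the lengths and on the total rates
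\item $N$, $m$, $\alpha$, $\RR$ : number of sites, margin, richness parameter, event of richness
\end{description}
\paragraph{Functions and tests}
\begin{description}
\item $\V_m$, $\B_\lambda$, $\B$, $\Pi_m$ : spaces of functions, truncation
\item $\beta$, $M$, $\Lambda$ : constants of tameness
\item $R_u$, $\Delta$, $\widehat\Delta$ : residuals, discrepancy, observed discrepancy
\end{description}
\paragraph{Probes and forests}
\begin{description}
\item $K_{I,S}$, $K_I(z)$, $W_I$ : cut operators, their interpolation, its weights
\item $T|A$, $h(u,v)$ : restricted tree, answer to a distance query
\item $J$, $\gamma$, $\Gamma$ : bounds on the degrees, on the arcs of a forest, on the size of a query
\end{description}

\end{document}
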